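# The optimal rate of approximation for martingale representations of path-dependent functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cont and Lu approximate the integrand in the martingale representation of a Lipschitz functional of a path-dependent SDE, on an $n$-step grid, with error $O(\sqrt{\log n/n})$. Under the same hypotheses we construct an approximation with error $O(n^{-1/2})$ in every $L^p$. It is piecewise constant, depends only on the past Brownian increments on the same grid, and has the same order of cost per simulated path. The error bound extends to backward SDEs with Lipschitz drivers. We also show that the logarithm cannot be removed from the Cont–Lu scheme, and that no method using $n$ linear measurements of the Brownian path can improve on $n^{-1/2}$.

## 1. Setting and previous results

Let $W$ be a $d$-dimensional Brownian motion with completed filtration $(\mathcal F_t)$. Write $\mathcal C=C([0,T];\mathbb R^m)$ and $|x|_t=\sup_{s\le t}|x(s)|$. Matrices carry the Frobenius norm. Consider

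$$X(t)=x_0+\int_0^t b(s,X)\,ds+\int_0^t\sigma(s,X)\,dW(s),$$

$$Y(t)=g(X)+\int_t^T f(s,X,Y(s),Z(s))\,ds-\int_t^T Z(s)\cdot dW(s),$$

with $Y$ real-valued. When $f=0$, $Z$ is the integrand in the martingale representation of $g(X)$. The data are Borel, and throughout we assume the following.

**(A1)** The quantities $|x_0|$, $|b(t,0)|$, $|\sigma(t,0)|$, $|f(t,0,0,0)|$, $|g(0)|$ are at most $K$, and

$$|b(t,x)-b(t,x')|+|\sigma(t,x)-\sigma(t,x')|\le K|x-x'|_t,\qquad |g(x)-g(x')|\le K|x-x'|_T,$$

$$|f(t,x,y,z)-f(t,x',y',z')|\le K(|x-x'|_t+|y-y'|+|z-z'|).$$

**(A2)** For $s\le t$ and $\phi\in\{b,\sigma,f(\cdot,\cdot,y,z)\}$ we have $|\phi(t,x)-\phi(s,x)|\le K\omega_x(s,t)$. Here, for a fixed probability measure $\nu$ on $[0,T]$,

$$\omega_x(s,t)=(1+|x|_T)\sqrt{t-s}+\int\sup_{s\le u\le t}\big|x((u-\theta)^+)-x((s-\theta)^+)\big|\,\nu(d\theta).$$

The hypotheses of the rate theorem of Cont and Lu imply these, with $f=0$ and $\nu$ the point mass at $0$. Other choices of $\nu$ allow delay equations. No differentiability or ellipticity is assumed.

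For $2\le p<\infty$ put

$$\|U\|_{\mathcal S^p}=\big\||U|_T\big\|_p,\qquad \|U\|_{\mathcal H^p}=\Big\|\Big(\int_0^T|U(t)|^2dt\Big)^{1/2}\Big\|_p .$$

Constants $C$ depend only on $p,K,T,d,m$. The standard theory (see [7] for the backward equation) gives unique solutions with

$$\|X\|_{\mathcal S^p}+\|Y\|_{\mathcal S^p}+\|Z\|_{\mathcal H^p}\le C,\qquad \|\omega_X(s,t)\|_p\le C\sqrt{t-s}.\tag{1}$$

**Previous results.**

* Cont and Lu [4, Theorem 5.1 of the arXiv version] take $f=0$. They replace $X$ by the piecewise constant Euler path with $n$ steps and compute the resulting integrand explicitly. Their error bound is $C\sqrt{(1+\log n)/n}$ in $\mathcal H^p$.
* Zhang [12] obtained this rate for $p=2$, for backward SDEs with a Markovian forward equation and a sup-norm Lipschitz terminal functional. He obtained $n^{-1/2}$ for smaller classes of functionals: those that are $L^1$-Lipschitz, and Lipschitz functions of $X(T)$.
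* Jang and Park [8] allow all the data to be path-dependent. For a Picard scheme built on the Cont–Lu formula they prove a mean-square discretization bound of order $\log n/n$, and show that it is sharp for that scheme.

To my knowledge, $\sqrt{\log n/n}$ is the best rate previously proved under these hypotheses for a method that observes $W$ on a fixed $n$-step grid. The bounds above rest on approximating the *path* $X$ in the supremum norm. That approach cannot give more, because even $W$ cannot be reconstructed from $n$ grid values with smaller error [11]. The time-continuous Euler scheme and free-knot splines [5] avoid the logarithm, but they need the Brownian path between the grid points.

## 2. The scheme and the new results

Let $h=T/n$, $t_k=kh$, $\Delta_k=W(t_{k+1})-W(t_k)$ and $\mathcal G_k=\sigma(\Delta_0,\dots,\Delta_{k-1})$.

**Sparse bridges.** The Brownian bridges

$$\beta_k(u)=h^{-1/2}\big(W(t_k+uh)-W(t_k)-u\Delta_k\big),\qquad 0\le u\le1,$$

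are i.i.d. and independent of $\mathcal G_n$. Each coordinate of $\beta_k$ has a Lévy–Ciesielski expansion $\sum_{l\ge0}\sum_{0\le i<2^l}\xi_{l,i}\Lambda_{l,i}$. The $\xi_{l,i}$ are independent standard normals, and $\Lambda_{l,i}$ is the tent function on $[i2^{-l},(i+1)2^{-l}]$ of height $2^{-1-l/2}$. Define $\tau_l$ by

$$\mathbb P(|\xi_{l,i}|>\tau_l)=1-\exp(-2^{-2l-1}).$$

Let $S_k$ be obtained from $\beta_k$ by deleting every term with $|\xi_{l,i}|\le\tau_l$. Since $2^{-2l-2}\le\mathbb P(|\xi_{l,i}|>\tau_l)\le e^{-\tau_l^2/2}$, we have $\tau_l\le2\sqrt{l+1}$. Hence

$$\sup_u|\beta_k(u)-S_k(u)|\le c_d:=\sqrt d\sum_{l\ge0}2^{-l/2}\sqrt{l+1}\quad\text{a.s.}\tag{2}$$

The law of $S_k$ can be sampled exactly. For each coordinate, draw a Poisson$(1)$ number of independent pairs $(l,i)$, where the pair $(l,i)$ has probability $2^{-2l-1}$. Give each distinct pair drawn a standard normal coefficient conditioned on $|\xi|>\tau_l$. The pairs are then selected independently with the correct probabilities. In particular, $S_k$ has at most $d$ tents on average. The idea of isolating the exceptionally large coefficients comes from $\varepsilon$-strong simulation [2].

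**Forward scheme.** Put $\widehat X(0)=x_0$ and, for $0\le u\le1$,

$$\widehat X(t_k+uh)=\widehat X(t_k)+uh\,b(t_k,\widehat X)+\sigma(t_k,\widehat X)\big(u\Delta_k+\sqrt h\,S_k(u)\big).\tag{3}$$

This uses $n$ evaluations of $(b,\sigma)$. It produces a polygon with at most $(1+3d)n+1$ vertices on average.

**Backward scheme.** Put $Y^n_n=\mathbb E[g(\widehat X)\mid\mathcal G_n]$ and

$$\bar Y^n_k=\mathbb E[Y^n_{k+1}\mid\mathcal G_k],\qquad Z^n_k=h^{-1}\mathbb E[Y^n_{k+1}\Delta_k\mid\mathcal G_k],$$

$$Y^n_k=\bar Y^n_k+h\,\mathbb E\big[f(t_k,\widehat X,\bar Y^n_k,Z^n_k)\mid\mathcal G_k\big].$$

Set $Z^n(t)=Z^n_k$ on $[t_k,t_{k+1})$. All the sparse bridges, past as well as future, are integrated out. They are never observed, and $Z^n_k$ is a function of $\Delta_0,\dots,\Delta_{k-1}$ alone. For $f=0$,

$$Z^n_k=h^{-1}\mathbb E[g(\widehat X)\Delta_k\mid\mathcal G_k].\tag{4}$$

This is the Cont–Lu formula at time $t_k$, with $\widehat X$ in place of their Euler path. It is also a first-order discrete Clark–Ocone formula in the sense of [1].

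**Theorem 1.** For all $p\in[2,\infty)$ and $n\ge1$,

$$\Big\|\max_{k\le n}|Y(t_k)-Y^n_k|\Big\|_p+\|Z-Z^n\|_{\mathcal H^p}\le \frac C{\sqrt n}.$$

Consequently, by the Burkholder–Davis–Gundy (BDG) inequality,

$$\mathbb E\sup_{t\le T}\Big|\int_t^T(Z-Z^n)\cdot dW\Big|^p\le Cn^{-p/2}.$$

For $f=0$ there is a direct Monte Carlo implementation. At date $t_k$, keep the observed increments $\Delta_0,\dots,\Delta_{k-1}$. Independently of $W$, simulate increments $\Delta'_k,\dots,\Delta'_{n-1}$ and sparse bridges $S'_0,\dots,S'_{n-1}$. Let $\widehat X^+$ be the resulting path (3), and let $\widehat X^-$ be the path obtained by changing the sign of $(\Delta'_k,S'_k)$. On $[t_k,t_{k+1})$, let $Z^{n,J}$ be the average of $J$ independent simulations of

$$\zeta_k=\frac{g(\widehat X^+)-g(\widehat X^-)}{2h}\,\Delta'_k .$$

**Theorem 2.** Let $f=0$ and $p\in[2,\infty)$.

(a) We have $\|Z-Z^{n,J}\|_{\mathcal H^p}\le C(n^{-1/2}+J^{-1/2})$.

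(b) Replace the Lipschitz condition on $g$ by $|g(x)-g(x')|\le\psi(|x-x'|_T)$, where $\psi$ is a concave modulus of continuity. Then the integrand (4) satisfies $\|Z-Z^n\|_{\mathcal H^p}\le C\psi(n^{-1/2})$.

**Theorem 3 (lower bounds).** Let $T=1$ and $f=0$.

(a) Let $d=m=1$ and $X=W$. There are a constant $c>0$ and a single functional $g$ on càdlàg paths, $1$-Lipschitz in the supremum norm, with the following property. Let $n\ge2$, and let $W^n$ be any $\mathcal F_1$-measurable path that is affine on each $[t_k,t_{k+1})$ and has $W^n(1)=W(1)$. Then the martingale integrand $\check Z^n$ of $g(W^n)$ satisfies

$$\|Z-\check Z^n\|_{\mathcal H^2}\ge c\sqrt{\log n/n}.$$

This covers the Cont–Lu approximation and its linearly interpolated version.

(b) There is an example with $d=m=3$, $b=0$, affine $\sigma$ and linear $g$, with the following property. Let $U$ be a measurable process such that each $U(t)$ is a function of an independent random seed and of the values of $n$ continuous linear functionals of $W$. Each functional may be chosen measurably in terms of $t$, the seed and the earlier values. Then

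$$\|Z-U\|_{\mathcal H^2}\ge\frac1{\pi\sqrt{3(n+1)}}.$$

Thus the rate in Theorem 1 is optimal. For $f\ne0$, Theorem 1 concerns time discretization only; we do not analyse the cost of the nested conditional expectations.

The main step is Proposition 8. Although the grid determines the path only up to $\sqrt{h\log(1/h)}$, it determines each Lipschitz functional of the path up to $\sqrt h$. The derivative of such a functional has bounded total mass, so it cannot be large in many cells at once.

## 3. Preliminaries

### Inequalities

We repeatedly use Minkowski's inequality in the form $\|U\|_{\mathcal H^p}^2\le\int_0^T\|U(t)\|_p^2\,dt$.

Let $E_j$ denote the conditional expectations of a finite filtration, and let $q\ge1$. The Garsia–Neveu lemma [6, Ch. VI] states that, for nonnegative adapted $a_j$ and $\Xi\ge0$,

$$E_j\sum_{i\ge j}a_i\le E_j\Xi\ \text{ for all }j\quad\Longrightarrow\quad\Big\|\sum_ja_j\Big\|_q\le q\|\Xi\|_q.\tag{5}$$

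In particular, for arbitrary nonnegative $a_j$,

$$\Big\|\sum_jE_ja_j\Big\|_q\le q\Big\|\sum_ja_j\Big\|_q.\tag{6}$$

For any finite family of progressive integrands $H^\alpha\in\mathcal H^p$,

$$\Big\|\Big(\sum_\alpha\sup_t\Big|\int_0^tH^\alpha dW\Big|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_\alpha\int_0^T|H^\alpha|^2dt\Big)^{1/2}\Big\|_p.\tag{7}$$

To see this, put $M^\alpha=\int H^\alpha dW$. On a finite time grid, apply (5) with $q=p/2$ to the increments of $\sum_\alpha\max_{i\le j}|M_i^\alpha|^2$. The conditional Doob inequality allows $\Xi=4\sum_\alpha|M^\alpha(T)|^2$. Refine the grid, and bound $\|\Xi\|_{p/2}$ by the Hilbert-space BDG inequality [9].

We also use the Gaussian Poincaré inequality in $L^p$ [10, Theorem 2.2]. For a standard Gaussian vector $\xi$ and an integrable $C^1$ function $\phi$,

$$\|\phi(\xi)-\mathbb E\phi(\xi)\|_p\le C_p\big\||\nabla\phi(\xi)|\big\|_p,\tag{8}$$

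with $C_p$ independent of the dimension.

### Forward stability

**Lemma 4.** Suppose $\widetilde X=x_0+\int\tilde b\,dt+\int\tilde\sigma\,dW$ belongs to $\mathcal S^p$ and

$$|\tilde b(t)-b(t,X)|+|\tilde\sigma(t)-\sigma(t,X)|\le 2K|\widetilde X-X|_t+e(t)$$

for a measurable process $e$. Then $\|\widetilde X-X\|_{\mathcal S^p}\le C\|e\|_{\mathcal H^p}$.

*Proof.* By BDG, $\phi(t)=\||\widetilde X-X|_t\|_p^2$ satisfies $\phi(t)\le C\int_0^t\phi+C\|e\|_{\mathcal H^p}^2$. Apply Gronwall's lemma. ∎

**Lemma 5.** We have $\|\widehat X-X\|_{\mathcal S^p}\le C\sqrt h$.

*Proof.* By (2) and induction on $k$, $|\widehat X|_T$ has all moments, with bounds depending on $n$ and the usual parameters. We may therefore assume $c_dK\sqrt h\le1/2$.

The restriction of $\widehat X$ to $[0,t_k]$ is $\mathcal F_{t_k}$-measurable. Let $\widetilde X$ be the Itô process starting at $x_0$ with coefficients $b(t_k,\widehat X)$ and $\sigma(t_k,\widehat X)$ on $[t_k,t_{k+1})$. It agrees with $\widehat X$ on the grid, and (2) gives

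$$|\widehat X-\widetilde X|_{t_k}\le c_dK\sqrt h\,(1+|\widehat X|_{t_k}).$$

Using $|\widehat X|_{t_k}\le|X|_T+|\widehat X-X|_{t_k}$, we obtain

$$|\widehat X-X|_{t_k}\le2|\widetilde X-X|_{t_k}+C\sqrt h\,(1+|X|_T).$$

So Lemma 4 applies with $e(t)=C\sqrt h(1+|X|_T)+2K\omega_X(t_k,t)$ on the $k$th cell. By (1), $\|\widetilde X-X\|_{\mathcal S^p}\le C\sqrt h$. The last display with $k=n$ completes the proof. ∎

### Backward stability

For any $N\ge1$ write

$$\delta=T/N,\qquad s_j=j\delta,\qquad w_j=W(s_{j+1})-W(s_j),\qquad E_j=\mathbb E[\,\cdot\mid\mathcal F_{s_j}].$$

We identify a sequence with the corresponding step process. Define

$$(Q_\delta U)(t)=\delta^{-1}E_j\int_{s_j}^{s_{j+1}}U(s)\,ds,\qquad s_j\le t<s_{j+1}.$$

By Jensen's inequality and (6), $Q_\delta$ has norm at most $\sqrt{p/2}$ on $\mathcal H^p$. It fixes adapted step processes on the grid. Hence $Q_\delta U\to U$ in $\mathcal H^p$ as $\delta\to0$ for bounded continuous adapted $U$. By density, the same holds for every progressive $U\in\mathcal H^p$.

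**Lemma 6.** Suppose $y_j,F_j\in L^p(\mathcal F_{s_j})$ and

$$\bar y_j=E_jy_{j+1},\qquad z_j=\delta^{-1}E_j[y_{j+1}w_j],\qquad y_j=\bar y_j+\delta F_j .$$

Put $e(t)=F(t)-f(t,X,\bar y(t),z(t))$. If $\delta$ is smaller than a constant depending only on $p,K,T,d,m$, then

$$\Big\|\max_j|y_j-Y(s_j)|\Big\|_p+\|z-Z\|_{\mathcal H^p}\le C\big(\|y_N-g(X)\|_p+\mathcal R\big),$$

where $\mathcal R=\|e\|_{\mathcal H^p}+\|Z-Q_\delta Z\|_{\mathcal H^p}+\sqrt\delta$.

*Proof.* Let $F^0(t)=f(t,X,Y(t),Z(t))$, and put $\bar Y(t)=E_jY(s_{j+1})$ on the $j$th cell. On that cell,

$$Y(t)-\bar Y(t)=\int_{s_j}^tZ\cdot dW-\int_{s_j}^tF^0ds+\delta\,(Q_\delta F^0)(t).$$

Apply (7) to the restrictions of $Z$ to the cells, and use (1). This gives $\|Y-\bar Y\|_{\mathcal H^p}\le C\sqrt\delta$.

Write $y_{j+1}=\bar y_j+\int_{s_j}^{s_{j+1}}\widetilde Z\cdot dW$, so that $z=Q_\delta\widetilde Z$. The errors $\chi_j=y_j-Y(s_j)$ satisfy

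$$\chi_j=\chi_{j+1}+\int_{s_j}^{s_{j+1}}(F-F^0)\,dt-\int_{s_j}^{s_{j+1}}(\widetilde Z-Z)\cdot dW .$$

On a block $I=[s_{i_0},s_{i_1}]$ of length at most $\varepsilon$, the Doob and BDG inequalities give

$$\mathcal E:=\Big\|\max_{i_0\le j\le i_1}|\chi_j|\Big\|_p+\|(\widetilde Z-Z)1_I\|_{\mathcal H^p}\le C\|\chi_{i_1}\|_p+C\sqrt\varepsilon\,\|(F-F^0)1_I\|_{\mathcal H^p}.$$

On the $j$th cell,

$$|F-F^0|\le|e|+K\big(|E_j\chi_{j+1}|+|\bar Y-Y|+|Q_\delta(\widetilde Z-Z)|+|Q_\delta Z-Z|\big).$$

Thus $\|(F-F^0)1_I\|_{\mathcal H^p}\le C(\mathcal E+\mathcal R)$. For a sufficiently small fixed $\varepsilon$ we get $\mathcal E\le C(\|\chi_{i_1}\|_p+\mathcal R)$.

If $\delta\le\varepsilon$, at most $2T/\varepsilon+1$ such blocks cover $[0,T]$. Iterate backwards over them, and use $z-Z=Q_\delta(\widetilde Z-Z)+(Q_\delta Z-Z)$. ∎

## 4. A smooth auxiliary model

The model in this section is used only in the proofs. Fix $n$ and take $N=rn$, where the integer $r$ will tend to infinity. For $j<N$, let $j'=r\lfloor j/r\rfloor$. Then $s_{j'}$ is the left endpoint of the coarse cell containing $s_j$.

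Give vectors $x=(x_0,\dots,x_j)\in(\mathbb R^m)^{j+1}$ the norm $\max_i|x_i|$. A linear form $L[v]=\sum_iL_i\cdot v_i$ then has norm $\|L\|=\sum_i|L_i|$. Let $\ell x$ be the polygon with value $x_i$ at $s_i$, constant after $s_j$.

Convolve the functions

$$b(s_j,\ell x),\qquad\sigma(s_j,\ell x),\qquad f(s_j,\ell x,y,z),\qquad g(\ell x)$$

with smooth probability densities supported in the ball of radius $\delta$. The resulting smooth functions $b_j,\sigma_j,f_j,g_N$ have the same Lipschitz bounds and differ from the originals by at most $C\delta$. Define random sequences by

$$x_{j+1}=x_j+\delta b_j+\sigma_jw_j,\qquad y_N=g_N(x),$$

$$\bar y_j=E_jy_{j+1},\qquad z_j=\delta^{-1}E_j[y_{j+1}w_j],\qquad y_j=\bar y_j+\delta f_j(x,\bar y_j,z_j).$$

Coefficients and their derivatives are evaluated along these sequences. Put

$$B^2=\delta\sum_{j<N}|\sigma_j-\sigma_{j'}|^2+h\max_{j<N}|\sigma_j|^2 .$$

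**Lemma 7.** As $N\to\infty$, we have $\ell x\to X$ in $\mathcal S^p$ and $z\to Z$ in $\mathcal H^p$. Moreover, $\limsup_N\|B\|_p\le C\sqrt h$.

*Proof.* Let $\widetilde X$ be the Itô process starting at $x_0$ with coefficients $b_j,\sigma_j$ on $[s_j,s_{j+1})$. Then

$$|\ell x-X|_{s_j}\le|\widetilde X-X|_{s_j}+\sup_{|t-s|\le\delta}|X(t)-X(s)|.$$

The last term tends to $0$ in $L^p$ by dominated convergence. Lemma 4 and (1) give $\widetilde X\to X$ in $\mathcal S^p$, and hence $\ell x\to X$.

It follows that $y_N\to g(X)$ in $L^p$. The residual in Lemma 6 satisfies $|e(t)|\le C\delta+K|\ell x-X|_T+K\omega_X(s_j,t)$ on the $j$th cell. Since $Q_\delta Z\to Z$, that lemma gives $z\to Z$.

Finally, $\max_j|\sigma_j-\sigma(s_j,X)|\to0$ in $L^p$. By (1), $\|\sigma(s_j,X)-\sigma(s_{j'},X)\|_p\le C\sqrt h$ and $\|\max_j|\sigma(s_j,X)|\|_p\le C$. Minkowski's inequality gives the bound on $B$. ∎

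For an adapted sequence $v=(v_0,\dots,v_N)$, let $\eta=\mathcal Tv$ solve the linearized equation

$$\eta_j=v_j+\sum_{i<j}\big(\delta\,Db_i[\eta]+D\sigma_i[\eta]\,w_i\big).\tag{9}$$

The derivatives at step $i$ act on $(\eta_0,\dots,\eta_i)$ and have norm at most $K$. The BDG inequality and the discrete Gronwall lemma give

$$\Big\|\max_j|\eta_j|\Big\|_p\le C\Big\|\max_j|v_j|\Big\|_p.\tag{10}$$

## 5. Averaging over the bridges

Write $\Delta=(\Delta_0,\dots,\Delta_{n-1})$.

**Proposition 8.** Let $\Phi:(\mathbb R^d)^n\times\mathcal C\to\mathbb R$ be Borel and $K$-Lipschitz in its second argument, with $\Phi(\Delta,0)\in L^p$. Then

$$\big\|\Phi(\Delta,X)-\mathbb E[\Phi(\Delta,X)\mid\mathcal G_n]\big\|_p\le C\sqrt h .$$

*Proof.* Mollify $\Phi(\gamma,\ell x)$ in $x$ as above, obtaining $\Phi_N(\gamma,x)$. Put $G=\Phi_N(\Delta,x)$. By Lemma 7, $G\to\Phi(\Delta,X)$ in $L^p$, and it suffices to prove

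$$\|G-\mathbb E[G\mid\mathcal G_n]\|_p\le C\|B\|_p .$$

**Step 1: conditional Poincaré inequality.** Given $\Delta$, the vector $w=(w_j)$ has the law of a fixed vector plus $\sqrt\delta\,\Pi\xi$. Here $\xi$ is standard Gaussian, and $\Pi$ is the orthogonal projection that subtracts the mean over each coarse cell. Since $\Pi$ annihilates vectors that are constant on each cell, $|\Pi a|^2\le\sum_j|a_j-a_{j'}|^2$.

Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\mathbb R^d$. The derivative of $x$ with respect to the $c$th coordinate of $w_j$ is $\mathcal T$ applied to the sequence $(\sigma_j\mathbf e_c1_{i>j})_i$. For $\alpha=(j,c)$, define the adapted sequence

$$v_i^\alpha=\sqrt\delta\,\big[(\sigma_j-\sigma_{j'})\mathbf e_c1_{i>j}-\sigma_{j'}\mathbf e_c1_{j'<i\le j}\big].$$

Then $\eta^\alpha:=\mathcal Tv^\alpha=\sqrt\delta\,(\partial_{w_j^c}-\partial_{w_{j'}^c})x$. Apply (8) conditionally on $\Delta$, holding the first argument of $\Phi_N$ fixed. This gives

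$$\|G-\mathbb E[G\mid\mathcal G_n]\|_p\le C\Big\|\Big(\sum_\alpha|D_x\Phi_N[\eta^\alpha]|^2\Big)^{1/2}\Big\|_p.\tag{11}$$

**Step 2: a pathwise bound.** Let $L$ be any linear form, and put $\mu_k=\sum_{kr<i<(k+1)r}|L_i|$. If $j'=kr$, then

$$|L[v^\alpha]|\le\sqrt\delta\,\big(\|L\|\,|(\sigma_j-\sigma_{j'})\mathbf e_c|+\mu_k|\sigma_{j'}\mathbf e_c|\big).$$

Each coarse cell contains $r=h/\delta$ indices $j$, and $\sum_k\mu_k^2\le\|L\|^2$. Therefore

$$\sum_\alpha|L[v^\alpha]|^2\le2\|L\|^2B^2 .$$

Put $\Theta_i^2=\sum_\alpha\max_{l\le i}|\eta_l^\alpha-v_l^\alpha|^2$. If $L$ involves only the coordinates $0,\dots,i$, it follows that

$$\Big(\sum_\alpha|L[\eta^\alpha]|^2\Big)^{1/2}\le\|L\|\,(\sqrt2B+\Theta_i).\tag{12}$$

This holds pathwise for all such $L$ simultaneously, so $L$ may be random.

**Step 3: propagation.** In (9), bound the stochastic sums by (7) and the drift sums by Cauchy–Schwarz. Then apply (12) to each entry of $Db_l$ and $D\sigma_l$. We obtain

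$$\|\Theta_i\|_p^2\le C\Big\|\delta\sum_{l<i}\sum_\alpha\big(|Db_l[\eta^\alpha]|^2+|D\sigma_l[\eta^\alpha]|^2\big)\Big\|_{p/2}\le C\delta\sum_{l<i}\big(\|B\|_p^2+\|\Theta_l\|_p^2\big).$$

Gronwall's lemma gives $\|\Theta_N\|_p\le C\|B\|_p$. Now use (12) with $L=D_x\Phi_N$ in (11). ∎

## 6. Time regularity of the integrand

**Proposition 9.** We have $\|Z-Q_hZ\|_{\mathcal H^p}\le C\sqrt h$.

For $p=2$ and a Markovian forward equation, this is Zhang's regularity theorem [12]. His proof also uses the $\ell^1$ bound on derivatives of sup-norm Lipschitz functions. Jang and Park [8] develop mean-square regularity estimates for path-dependent coefficients. We need every $p$, and give a direct proof by duality.

*Proof.* We work in the auxiliary model, with $N$ large.

**Step 1: the derivative of the value function.** Backward induction gives $y_j=u_j(x_0,\dots,x_j)$, where $u_j$ is $C^1$ with bounded derivative. Put $P_j=\nabla_{x_j}u_j$. Gaussian integration by parts gives

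$$z_j=\sigma_j^{\top}E_jP_{j+1}.\tag{13}$$

Let $\rho_j=1+\delta\,\partial_yf_j+\nabla_zf_j\cdot w_j$. For an $\mathcal F_{s_j}$-measurable direction $\eta=(\eta_0,\dots,\eta_j)$, the chain rule gives

$$Du_j[\eta]=E_j\Big[\rho_j\,Du_{j+1}\big[\eta,\ \eta_j+\delta Db_j[\eta]+D\sigma_j[\eta]w_j\big]\Big]+\delta D_xf_j[\eta].\tag{14}$$

Start at step $j$ from an arbitrary deterministic history and a direction of norm at most one. Continue the direction by $\eta_{i+1}=\eta_i+\delta Db_i[\eta]+D\sigma_i[\eta]w_i$. As in (10), $\mathbb E\max_i|\eta_i|^2\le C$.

Since $E_i\rho_i^2\le1+C\delta$, the products $\Gamma_i=\rho_j\cdots\rho_{i-1}$ satisfy $\mathbb E\Gamma_i^2\le C$. Iterating (14),

$$Du_j[\eta]=\mathbb E\Big[\Gamma_NDg_N[\eta]+\delta\sum_{i=j}^{N-1}\Gamma_iD_xf_i[\eta]\Big].$$

By Cauchy–Schwarz, uniformly in $j$ and $N$,

$$\|Du_j\|\le C,\qquad|P_j|\le C.\tag{15}$$

**Step 2: the drift of $P$ has bounded variation.** Write the Doob decomposition as $P_j=P_0+M_j+A_j$, where $A_{j+1}-A_j=E_jP_{j+1}-P_j$. We claim that

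$$\|M_N\|_p+\Big\|\sum_j|A_{j+1}-A_j|\Big\|_p\le C.\tag{16}$$

Put $a_j=E_j[\rho_jP_{j+1}]-P_j$. Choose the adapted forcing $v_j=a_j/|a_j|$, with $v_j=0$ if $a_j=0$ or $j=N$. Let

$$\eta=\mathcal Tv,\qquad R_j=Du_j[\eta]-P_j\cdot v_j .$$

By (10) and (15),

$$\Big\|\max_j|R_j|\Big\|_p+\Big\|\delta\sum_j|D_xf_j[\eta]|\Big\|_p\le C.\tag{17}$$

For this $\eta$, the last argument of $Du_{j+1}$ in (14) equals $\eta_{j+1}-v_{j+1}+v_j$. Since $a_j\cdot v_j=|a_j|$, equation (14) becomes

$$R_j=E_j[\rho_jR_{j+1}]+|a_j|+\delta D_xf_j[\eta].\tag{18}$$

Let $I$ be a block of consecutive indices with $|I|\delta\le\varepsilon$. For an adapted sequence $V$, put

$$\kappa_j(V)=E_j[(\rho_j-1)V_{j+1}],\qquad m_j(V)=V_{j+1}-E_jV_{j+1},\qquad M_I(V)=\sum_{j\in I}m_j(V).$$

We have $|\kappa_j(V)|\le K\delta|E_jV_{j+1}|+K\sqrt\delta\,(E_j|m_j(V)|^2)^{1/2}$. Cauchy–Schwarz, (6) and Burkholder's inequality yield

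$$\Big\|\sum_{j\in I}|\kappa_j(V)|\Big\|_p\le C\Big\|\max_j|V_j|\Big\|_p+C\sqrt\varepsilon\,\|M_I(V)\|_p.\tag{19}$$

Equation (18) can be written as

$$R_{j+1}-R_j=m_j(R)-|a_j|-\kappa_j(R)-\delta D_xf_j[\eta].$$

Set

$$\Xi=2\max_j|R_j|+\sum_{j\in I}\big(|\kappa_j(R)|+\delta|D_xf_j[\eta]|\big).$$

Summing the preceding identity shows that $E_j\sum_{i\in I,\,i\ge j}|a_i|\le E_j\Xi$ for $j\in I$, and that $|M_I(R)|\le\Xi+\sum_{j\in I}|a_j|$. By (5),

$$\Big\|\sum_{j\in I}|a_j|\Big\|_p\le p\|\Xi\|_p,\qquad\|M_I(R)\|_p\le(p+1)\|\Xi\|_p .$$

Now (17) and (19) give $\|\Xi\|_p\le C+C\sqrt\varepsilon\,\|\Xi\|_p$. This norm is finite, so for a small fixed $\varepsilon$ we obtain $\|\sum_{j\in I}|a_j|\|_p\le C$.

Next, $P_{j+1}-P_j=m_j(P)+a_j-\kappa_j(P)$. Summing over $I$ and using (15) and (19) gives

$$\|M_I(P)\|_p\le C+C\sqrt\varepsilon\,\|M_I(P)\|_p .$$

After decreasing $\varepsilon$ if necessary, both $\|M_I(P)\|_p$ and $\|\sum_{j\in I}|\kappa_j(P)|\|_p$ are at most $C$. Since $A_{j+1}-A_j=a_j-\kappa_j(P)$, summing over at most $2T/\varepsilon+1$ blocks proves (16).

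**Step 3: conclusion.** We have $E_jP_{j+1}=P_0+M_j+A_{j+1}$. By (13) and (15),

$$|z_j-z_{j'}|\le C|\sigma_j-\sigma_{j'}|+\max_i|\sigma_i|\,\big(|M_j-M_{j'}|+|A_{j+1}-A_{j'+1}|\big).$$

Consequently,

$$\Big(\delta\sum_j|z_j-z_{j'}|^2\Big)^{1/2}\le B\Big[C+\Big(\sum_k\max_{j:\,j'=kr}|M_j-M_{kr}|^2\Big)^{1/2}+\sum_j|A_{j+1}-A_j|\Big].$$

Represent $M_N$ as a Brownian stochastic integral, and apply (7) to the restrictions of its integrand to the coarse cells. Together with BDG and (16) at exponent $2p$, this bounds the bracket in $L^{2p}$ by $C$.

The step process $(z_{j'})_j$ is fixed by $Q_h$. The boundedness of $Q_h$ and Hölder's inequality therefore give

$$\|z-Q_hz\|_{\mathcal H^p}\le C\|B\|_{2p}.$$

Let $N\to\infty$ and apply Lemma 7. ∎

## 7. Proofs of the upper bounds

**Proof of Theorem 1.** For each fixed $n$, backward induction bounds all moments of the scheme. So we may assume that $h$ is small enough for Lemma 6, which we apply with $N=n$.

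The variable $Y^n_{k+1}$ is $\mathcal G_{k+1}$-measurable, and $\Delta_k$ is independent of $\mathcal F_{t_k}$. We may therefore replace $\mathcal G_k$ by $\mathcal F_{t_k}$ in the definitions of $\bar Y^n_k$ and $Z^n_k$. The scheme thus has the form in Lemma 6, with

$$F_k=\mathbb E[\Phi_k(\Delta,\widehat X)\mid\mathcal G_k],\qquad\Phi_k(\Delta,x)=f(t_k,x,\bar Y^n_k,Z^n_k).$$

Lemma 5 and Proposition 8 give

$$\|Y^n_n-g(X)\|_p\le K\|\widehat X-X\|_{\mathcal S^p}+\|\mathbb E[g(X)\mid\mathcal G_n]-g(X)\|_p\le C\sqrt h .$$

The variable $\Phi_k(\Delta,X)$ is $\mathcal F_{t_k}$-measurable, so its conditional expectations given $\mathcal G_k$ and $\mathcal G_n$ coincide. The same two results therefore give

$$\|F_k-\Phi_k(\Delta,X)\|_p\le C\sqrt h .$$

By (A2) and (1), the residual in Lemma 6 satisfies $\|e\|_{\mathcal H^p}\le C\sqrt h$. Proposition 9 bounds the remaining term $\|Z-Q_hZ\|_{\mathcal H^p}$ by $C\sqrt h$. ∎

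**Proof of Theorem 2.** (a) Symmetry and (4) give $\mathbb E[\zeta_k\mid\mathcal G_k]=Z^n_k$.

To estimate the moments of $\zeta_k$, we may realize the simulated variables as the increments and sparse bridges of $W$ itself. Then $\widehat X^+=\widehat X$, and $\widehat X^-$ is the scheme for the Brownian motion

$$W^-(t)=\int_0^t\big(1-2\cdot1_{[t_k,t_{k+1})}(s)\big)\,dW(s).$$

Let $X^-$ solve the forward equation driven by $W^-$. Lemma 4, with $e(t)=2|\sigma(t,X)|1_{[t_k,t_{k+1})}(t)$, gives $\|X-X^-\|_{\mathcal S^{2p}}\le C\sqrt h$. Applying Lemma 5 to both schemes, we obtain

$$\|\zeta_k\|_p\le\frac K{2h}\|\widehat X^+-\widehat X^-\|_{\mathcal S^{2p}}\|\Delta_k\|_{2p}\le C .$$

The $J$ simulations are i.i.d. given $\mathcal G_k$. By Burkholder's inequality, their average is within $CJ^{-1/2}$ of $Z^n_k$ in $L^p$. Minkowski's inequality and Theorem 1 finish the proof.

(b) Put $\varepsilon=n^{-1/2}$ and $L=\psi(\varepsilon)/\varepsilon$. Concavity and monotonicity give $\psi(s)\le\psi(\varepsilon)+Ls$. Hence

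$$g_L(x)=\inf_{x'\in\mathcal C}\big(g(x')+L|x-x'|_T\big)$$

is $L$-Lipschitz and satisfies $0\le g-g_L\le\psi(\varepsilon)$.

The error $Z-Z^n$ is linear in $g$ and is unchanged when a constant is added to $g$. By Theorem 1, $g_L$ contributes at most $CL\varepsilon=C\psi(\varepsilon)$.

For the bounded functional $g_0=g-g_L$, the approximation (4) is $Q_h$ applied to the integrand of $\mathbb E[g_0(\widehat X)\mid\mathcal G_n]$. By BDG, both it and the integrand of $g_0(X)$ have $\mathcal H^p$-norm at most $C\sup|g_0|\le C\psi(\varepsilon)$. ∎

## 8. Proofs of the lower bounds

**Proof of Theorem 3(a).** Let $V_n$ be the space of paths that are affine on each $[t_k,t_{k+1})$, and put $\varepsilon_n=\sqrt{\log n/n}$. Distances are taken in the supremum norm. For continuous $x$,

$$\operatorname{dist}(x,V_n)\ge\frac12\max_k\Big|x(t_k+h/2)-\frac{x(t_k)+x(t_{k+1})}2\Big|.$$

For $x=W$, the right side equals $\max_k|\xi_k|/(4\sqrt n)$, where the $\xi_k$ are $n$ independent standard normals. The Gaussian tail estimate gives, for some $c_1>0$,

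$$\mathbb P\Big(\max_k|\xi_k|\le\sqrt{\log n}\Big)\le\exp\big(-c_1\sqrt{n/\log n}\big).$$

These bounds are summable, and each distance is positive almost surely. By Borel–Cantelli, $\inf_{n\ge2}\operatorname{dist}(W,V_n)/\varepsilon_n>0$ almost surely. So there is $c_0\in(0,1)$ such that the set

$$\mathcal A=\{x\in\mathcal C:\operatorname{dist}(x,V_n)\ge c_0\varepsilon_n\text{ for all }n\ge2\}$$

satisfies $\mathbb P(W\in\mathcal A)\ge0.9$. Define the $1$-Lipschitz functional

$$g(x)=\min\{\operatorname{dist}(x,\mathcal A),\,x(1)^+\}.$$

Let $G=g(W^n)-g(W)$. On the event $\{W(1)\le0\}$, of probability $1/2$, we have $G=0$. The event $\{W\in\mathcal A,\ W(1)\ge1\}$ has probability at least $1/20$. On it, $g(W)=0$ and $g(W^n)\ge c_0\varepsilon_n$, because $W^n\in V_n$.

With $G'$ an independent copy of $G$, the Itô isometry gives

$$\|Z-\check Z^n\|_{\mathcal H^2}^2=\operatorname{Var}G=\tfrac12\mathbb E(G-G')^2\ge\frac{c_0^2\varepsilon_n^2}{40}.\qquad∎$$

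**Proof of Theorem 3(b).** We adapt the iterated-integral example of Clark and Cameron [3]. Take $X(0)=0$ and

$$dX^1=dW^1,\qquad dX^2=X^1dW^2,\qquad dX^3=X^2dW^3,\qquad g(x)=x^3(1).$$

Then $Z=(0,0,X^2)$.

Fix $t>0$. The Karhunen–Loève expansion on $[0,t]$ is $W^1=\sum_{i\ge1}\lambda_i\xi_i\varphi_i$, where the $\varphi_i$ are orthonormal sine functions and

$$\lambda_i=\frac t{\pi(i-1/2)}.$$

With $\xi_i'=\int_0^t\varphi_i\,dW^2$, we have $X^2(t)=\sum_i\lambda_i\xi_i\xi_i'$ in $L^2$. The variables $\xi_i,\xi_i'$ are independent standard normals. They are continuous linear functionals of $W$, since the $\varphi_i$ are smooth.

For $q>n$, the sum of the first $q$ terms is a quadratic form $\Xi^\top H\Xi$. Here $\Xi$ is standard Gaussian in $\mathbb R^{2q}$, and $H$ is symmetric with eigenvalues $\pm\lambda_i/2$, $i\le q$.

Condition successively on the seed and the $n$ measurements. At each stage the next functional is already determined. Conditioning on its value preserves Gaussianity and lowers the covariance by an operator of rank at most one. The final conditional law of $\Xi$ is therefore Gaussian, with a covariance $\Sigma$ satisfying $\operatorname{rank}(I-\Sigma)\le n$.

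Under such a law, whatever its mean, the variance of $\Xi^\top H\Xi$ is at least $2|\Sigma^{1/2}H\Sigma^{1/2}|^2$. Moreover,

$$H-\Sigma^{1/2}H\Sigma^{1/2}=(I-\Sigma^{1/2})H+\Sigma^{1/2}H(I-\Sigma^{1/2})$$

has rank at most $2n$. By the Eckart–Young theorem on best low-rank approximation, the conditional variance is at least $\sum_{n<i\le q}\lambda_i^2$.

Expected conditional variance is continuous in $L^2$, so we may let $q\to\infty$. This gives

$$\mathbb E|Z(t)-U(t)|^2\ge\sum_{i>n}\lambda_i^2\ge\frac{t^2}{\pi^2(n+1)}.$$

Integrating over $t\in[0,1]$ proves the claim. ∎
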